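\documentclass[pra,a4paper,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\addendum}[1]{\vspace{0.6cm}\centerline{\large\textsf{ADDENDUM #1}}\vspace{0.4cm}}
\newcommand{\rem}[2]{\vspace{0.3cm}\noindent\textbf{\underline{REMARK #1:} #2}\par\vspace{0.2cm}}

\begin{document}

\title{Effective volume of critical Anderson states:\\ a microscopic solution at strong multifractality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Horv\'ath and Marko\v{s} \cite{HM} characterized a critical wave function on $N=L^d$ sites by its effective volume $\cN_*=\cN_{\alpha=d}$, where
\begin{equation}
\cN_\alpha=\sum_x\min\{L^{\alpha}|\psi(x)|^2,1\}.
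\end{equation}
Their simulations suggested that $\langle\cN_*\rangle\sim L^{d_{\rm IR}}$, with an exponent independent of the symmetry class. Burmistrov \cite{B} argued that in the Wigner-Dyson (WD) classes
\begin{equation}
\langle\cN_*\rangle\simeq 4\sqrt{\frac{|f''(d)|}{2\pi}}\,\frac{L^{f(d)}}{\sqrt{\ln L}},
\label{eq:B}
\end{equation}
where $f(\alpha)$ is the singularity spectrum (we quote the prefactor from his Addendum II). That derivation assumes the multifractal form of the intensity distribution and the symmetry $f(2d-\alpha)=f(\alpha)+d-\alpha$ \cite{EM,MFME}, and it takes $f(d)$ as an input. The Response \cite{Reply} disputes the assumptions. It conjectures that the spectrum obtained by counting sites differs from the one obtained from moments, and it questions the logarithm.

Here we calculate $\langle\cN_\alpha\rangle$ directly from a critical Hamiltonian, with no scaling hypothesis and with an error bound valid up to $L=\infty$. For the critical ultrametric ensemble at weak hopping, in all three WD classes, we prove that:
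\begin{itemize}
\item[(i)] $d_{\rm IR}\simeq d(\frac12+\sqrt\lambda)$, where $\lambda\ll1$ is an explicit class-dependent coupling;
\item[(ii)] counting and moments give the same spectrum to this order, $f(\alpha)\simeq\alpha/2+\sqrt{\lambda\alpha(2d-\alpha)}$;
\item[(iii)] the size dependence is $\langle\cN_*\rangle\simeq2\sqrt{\lambda N}\,I_1(\sqrt\lambda\ln N)$, which contains the law $L^{f(d)}/\sqrt{\ln L}$ as a limiting case.
\end{itemize}

The ensemble is that of Fyodorov, Ossipov, and Rodriguez \cite{FOR}. It is defined on $N_l=2^l$ sites by
\begin{equation}
H_0=V,\qquad
H_{l+1}=\begin{pmatrix}H_l&t_lW_l\\ t_lW_l^\dagger&H_l'\end{pmatrix},\qquad t_l=\frac{J}{N_l}.
\label{eq:model}
\end{equation}
Here $H_l'$ is an independent copy of $H_l$. The entries of $W_l$ are independent copies of a standard real, complex, or quaternion Gaussian variable $\xi$ ($\beta=1,2,4$), with $\E|\xi|^2=1$. We set $N=N_n=L^d$. If the blocks are viewed as successive bisections of a $d$-dimensional cube, the hopping decays with the critical power $1/r^d$ of the hierarchical distance. Localization for faster decay was proved in Ref.~\cite{SW}.

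We take the site energy to be $V=V'+V''$, with independent summands. The variable $V'$ is arbitrary with $\E|V'|<\infty$, and $V''$ is Cauchy distributed with any fixed width $\gamma>0$. The density $p$ of $V$ is assumed to attain its maximum $p_0$ at zero. Lloyd's model is included, and so are Gaussian and box disorder with an arbitrarily small Lorentzian broadening. Averages are taken over eigenstates at the band center,
\begin{equation}
\langle F\rangle=\frac1{N\rho}\,\E\sum_j\delta(E_j)F(\psi_j),\qquad \rho=\frac1N\,\E\sum_j\delta(E_j).
\end{equation}
Let $P_q=\sum_x|\psi(x)|^{2q}$, let $\mathcal C_\alpha$ be the number of sites with $|\psi(x)|^2\ge L^{-\alpha}$, and put
\begin{equation}
\lambda=\frac{2p_0m_\beta}{\ln2}\,J,\qquad m_\beta=\E|\xi|,\qquad \Delta=J^{11/20}.
\end{equation}
Note that $\Delta/\sqrt\lambda\to0$ as $J\to0$.

\begin{theorem}
Let $\alpha$ range over a compact subset of $(0,2d)$, and let $J$ be sufficiently small. Then, uniformly for all $N$ with $\sqrt\lambda\ln N\ge1$,
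\begin{align}
\langle\cN_\alpha\rangle&=2L^{\alpha/2}\sqrt{\frac{\lambda(2d-\alpha)}{\alpha}}\;
I_1\!\left(\sqrt{\lambda\alpha(2d-\alpha)}\,\ln L\right)N^{O(\Delta)},\label{eq:main}\\
\langle P_{1/2}\rangle&=\cosh(\sqrt\lambda\ln N)\,N^{O(\Delta)},\label{eq:cosh}
\end{align}
where $I_1$ is the modified Bessel function. As $L\to\infty$ at fixed $J$, the upper and lower limits of $\ln\langle\cN_\alpha\rangle/\ln L$ and of $\ln\langle\mathcal C_\alpha\rangle/\ln L$ lie within $O(\Delta)$ of
\begin{equation}
f(\alpha)=\frac\alpha2+\sqrt{\lambda\alpha(2d-\alpha)} .
\label{eq:f}
\end{equation}
For $q-\frac12=O(\sqrt\lambda)$, the upper and lower limits of $-\ln\langle P_q\rangle/\ln L$ lie within $O(\Delta)$ of
\begin{equation}
\tau_q=d\left[q-\tfrac12-\sqrt{(q-\tfrac12)^2+\lambda}\,\right].
\label{eq:tau}
\end{equation}
\end{theorem}

Setting $\alpha=d$ gives
\begin{equation}
\langle\cN_*\rangle=2\sqrt{\lambda N}\,I_1(\sqrt\lambda\ln N)\,N^{O(\Delta)},\qquad
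d_{\rm IR}=\frac d2+d\sqrt\lambda+O(\Delta).
\label{eq:dIR}
\end{equation}
The functions \eqref{eq:f} and \eqref{eq:tau} are Legendre transforms of each other, and they obey the symmetry assumed in Ref.~\cite{B}. Thus the symmetry, the agreement of counting with moments, and the relation $d_{\rm IR}=f(d)$ are all derived here, to accuracy $O(\Delta)$. A flat segment of $f$ next to $\alpha=d$, of the kind proposed in Ref.~\cite{Reply}, can have length at most $O(\Delta)$ in this model.

Table \ref{Tab} shows that $d_{\rm IR}$ takes three different values in the three WD classes at the same $p$ and the same small $J$. It also changes with $J$ within each class. At this order the class enters only through $\lambda$.

\begin{table}[h]
\caption{The coefficient $c_\beta=\sqrt{2m_\beta/\ln2}$ in $d_{\rm IR}/d=\frac12+c_\beta\sqrt{p_0J}+O(\Delta)$.}
\begin{tabular}{c|c|c|c}
 & class AI & class A & class AII\\ \hline\hline
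$m_\beta$ & $\sqrt{2/\pi}$ & $\sqrt\pi/2$ & $3\sqrt{2\pi}/8$\\ \hline
$c_\beta$ & 1.517 & 1.599 & 1.647
\end{tabular}
\label{Tab}
\end{table}

In the range $J^{-1/2}\ll\ln L\ll J^{-11/20}$ the error factor tends to one, and Eq.~\eqref{eq:dIR} becomes
\begin{equation}
\langle\cN_*\rangle\simeq2\sqrt{\frac{|f''(d)|}{2\pi}}\,\frac{L^{f(d)}}{\sqrt{\ln L}},\qquad |f''(d)|=\frac{\sqrt\lambda}{d}.
\label{eq:log}
\end{equation}
This confirms the logarithm in Eq.~\eqref{eq:B}. With $L$ in lattice units, the prefactor is half as large. The reason is that Eq.~\eqref{eq:B} assumes $\langle P_q\rangle=L^{-\tau_q}$ exactly, whereas Eq.~\eqref{eq:cosh} is a sum of two powers with amplitude $1/2$ each.

The earlier theory of strong multifractality does not reach these results, because $\cN_*$ is governed by $q=1/2$. Resonance counting \cite{Levitov,ME} and the virial expansion \cite{FOR} give $\tau_q$ to first order in the hopping for $q>1/2$. References \cite{MG,BG} treat $q<1/2$. The first-order terms have a pole at $q=1/2$. For $q>1/2$ the pole found in Ref.~\cite{FOR} reads $\tau_q\simeq-d\lambda/(2q-1)$ in our notation. This is the large-$(q-\frac12)/\sqrt\lambda$ form of Eq.~\eqref{eq:tau}, including the coefficient. In Ref.~\cite{MFME}, the first-order spectrum of power-law banded matrices was continued to $\alpha=d$ and reflected by the symmetry, and a mismatch of slopes was noted there. For our model that procedure gives $f(d)\simeq d/2+d\sqrt{2\lambda}$. It overestimates the leading correction by a factor $\sqrt2$, and Eq.~\eqref{eq:f} has no kink.

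The mechanism can be described heuristically as follows. A state that lives in the sibling of the block $H_l$ reaches a site $x$ of that block with amplitude $t_l|\xi|\,\|(H_l-E)^{-1}\delta_x\|$. This norm is dominated by a level of a smaller block $H_k$ that lies about one level spacing $2^{-k}$ from $E$. Each such link $(k,l)$ reduces the amplitude in proportion to $2^{k-l}$. The number of available states compensates for this, so all links have the same weight in $P_{1/2}$. Chains $k_1<l_1<\dots<k_r<l_r$ that produce the amplitude $e^{-u}$ then have weight
\begin{equation}
\lambda^r\,\frac{u^{r-1}}{(r-1)!}\,\frac{(\ln N-u)^r}{r!}.
\end{equation}
The expansion parameter is therefore $\lambda\ln^2N$, and the series sums to a Bessel function. The Addenda replace this picture by matching upper and lower bounds.

The scope of the theorem is limited in two ways. It concerns a hierarchical model at weak hopping, so it does not determine $d_{\rm IR}$ for the short-range model in three dimensions. Also, for $\ln L\gg1/\Delta$ it controls the exponents to $O(\Delta)$, but it neither resolves the logarithm nor shows that the upper and lower limits coincide.

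\addendum{I}

This Addendum collects the estimates common to both bounds.

Constants $C$ are independent of $J$, $N$, and the energy, and they may grow from line to line. The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the Hilbert-Schmidt norm of a matrix. For $\beta=4$ the vectors are quaternionic and a Kramers pair is counted once. Complex arguments are then understood in the $2\times2$ representation, which affects only constants. We put $h=\ln2$ and
\begin{equation}
\epsilon=J^{1/8},\quad \Lambda=J^{-5/8},\quad M=J^{-3/4},\quad \kappa=J^{5/4},\quad
\varrho=1+C/\Lambda,\quad D=C\ln(1/J).
\end{equation}

\rem{1}{Averaging over the site energies.}

The first lemma combines Lloyd's averaging \cite{Lloyd}, rank-one spectral averaging \cite{SimonWolff}, and a weak-$L^1$ bound of the type used in Ref.~\cite{AENSS}. Let $H=T+V$, where $V$ is diagonal with independent entries of density $p$. Let the Hermitian matrix $T$ and the matrices $A$, $B$ be jointly independent of $V$. For real $E$ define
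\begin{equation}
\cG=(H-E)^{-1},\qquad \phi_z=\cG\delta_z,\qquad V_z^*=V_z-\frac1{\cG(z,z)},\qquad \omega_z=\frac{p(V_z^*)}{p_0}\le1 .
\end{equation}
Let $H^*$ be $H$ with $V_z$ replaced by $V_z^*$, and let $P_Z$ project on a set of sites $Z$.

\begin{lemma}\label{L1}
For $s>0$ and any function $\Phi\ge0$ that does not depend on the phase of $\psi$,
\begin{gather}
\PP\left(\|A^\dagger\cG B\|>s\sqrt{\E\|A\|^2\,\E\|B\|^2}\right)\le C/s,\label{eq:weak}\\
\E\sum_j\delta(E-E_j)|\psi_j(z)|^2\Phi(H,\psi_j)=p_0\,\E\,\omega_z\Phi(H^*,\phi_z/\|\phi_z\|),\label{eq:KR}\\
\sum_{z\in Z}\E\,\omega_z\frac{\|A^\dagger\phi_z\|^2}{\|P_Z\phi_z\|^2}\le C\,\E\|A\|^2,\label{eq:second}\\
\PP(|V_z^*-E|>\epsilon)\le C\epsilon^{-2}\,\E\|T\delta_z\|^2 .\label{eq:Vstar}
\end{gather}
\end{lemma}

\begin{proof}
Condition on $T$, $A$, $B$, and the $V'_z$. The Cauchy average of a function that is bounded and analytic for ${\rm Im}\,V''_z<0$ is its value at $V''_z=-i\gamma$. This substitution turns $\cG$ into a matrix $\bar\cG$ with ${\rm Im}\,\bar\cG\ge0$ and operator norm at most $1/\gamma$.

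Take $F=(A/\|A\|,B/\|B\|)$, $X=F^\dagger\cG F$, and $\bar X=F^\dagger\bar\cG F$. The matrix $(X+is)^{-1}$ is analytic and bounded by $1/s$ in the lower half-planes. Hence
\[
\tfrac12\PP(\|X\|>s)\le\E\Tr\frac{X^2}{X^2+s^2}={\rm Re}\Tr\bar X(\bar X+is)^{-1}\le\frac{2}{\gamma s}.
\]
Since $\|A^\dagger\cG B\|\le\|A\|\|B\|\|X\|$, averaging over $A$ and $B$ gives Eq.~\eqref{eq:weak}.

The Schur formula gives $V_z^*=E-T_{zz}+\langle\bm t,\cG^{(z)}\bm t\rangle$. Here $\bm t$ is the off-diagonal part of $T\delta_z$, and $\cG^{(z)}$ is the resolvent with $z$ removed. Together with Eq.~\eqref{eq:weak}, this proves Eq.~\eqref{eq:Vstar}.

Neither $V_z^*$ nor the direction of $\phi_z$ depends on $V_z$. The energy $E$ is an eigenvalue exactly when $V_z=V_z^*$, and the eigenvector is then proportional to $\phi_z$. Changing variables with $dE_j/dV_z=|\psi_j(z)|^2$ gives Eq.~\eqref{eq:KR}. We use its right side to define the density at every $E$. This density is continuous in $E$ when $\Phi$ is bounded and continuous.

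Finally, $\E\,\delta(E-H)={\rm Im}\,\bar\cG/\pi\le1/\pi\gamma$ as an operator. Summing Eq.~\eqref{eq:KR} over $z\in Z$ with $\Phi=\|A^\dagger\psi\|^2/\|P_Z\psi\|^2$ gives Eq.~\eqref{eq:second} for almost every $E$. Fatou's lemma extends it to every $E$.
\end{proof}

We shall also use that $p$ is Lipschitz and that $\PP(|V|>s)\le C/s$. For the model \eqref{eq:model} we have $\E\|T\delta_z\|^2\le2J^2$, so Eqs.~\eqref{eq:KR} and \eqref{eq:Vstar} give $\rho/p_0=1-O(\epsilon)$.

Introduce $\chi(u)=e^{-|u|}$ and the test functions
\begin{equation}
\varphi_u(r)=e^{-u}\min\{e^{2u}r^2,1\}=r\chi(u+\ln r).
\end{equation}
They are increasing, concave, and subadditive as functions of $r^2$. They satisfy
\begin{equation}
\varphi_u(cr)=c\,\varphi_{u+\ln c}(r),\qquad \varphi_{u+s}\le e^{|s|}\varphi_u .
\label{eq:scale}
\end{equation}
Any function $a(u)$ built from them by averages, suprema, or infima inherits the last inequality. In particular, $\bar a(u)=h^{-1}\int_0^ha(u+s)ds$ lies within a factor 2 of $a(u)$.

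A \emph{shift measure} will mean a positive measure $\sigma$ on $[-D,D]$ that does not depend on the scale, on $u$, or on the energy. We write $|\sigma|$ for its mass and $\sigma*a(u)=\int a(u+s)\sigma(ds)$.

All sites are statistically equivalent. We fix $x$ to be the first one, which belongs to every $H_l$. With $G_n=(H_n-E)^{-1}$ and $g_n(z)=\|G_n\delta_z\|$, Eq.~\eqref{eq:KR} gives
\begin{equation}
a_n(u,E)\equiv\frac1{p_0}\E\sum_j\delta(E-E_j)\varphi_u(|\psi_j(x)|)
=\sum_z\E\,\omega_z\,\varphi_u\!\left(\frac{|G_n(x,z)|}{g_n(z)}\right).
\label{eq:a}
\end{equation}
For $0<q<1$, the observables are
\begin{equation}
\langle\cN_\alpha\rangle=\frac{p_0}{\rho}L^{\alpha/2}a_n\!\left(\tfrac\alpha2\ln L,0\right),\qquad
\langle P_q\rangle=\frac{p_0}{\rho}\,2q(1-q)\!\int\! du\,e^{(1-2q)u}a_n(u,0).
\label{eq:obs}
\end{equation}

\rem{2}{The amplitude transmitted into a block is nearly Gaussian.}

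Fix $l<n$ and condition on $H_l$. Let $S_m$ be the set of sites of $H_m'$, and let $O=S_l\cup\dots\cup S_{n-1}$. Denote by $H_O$ the restriction of $H_n$ to $O$, and by $K$ the block that couples $H_l$ to $O$. Then
\begin{equation}
G_n=(G_l\oplus0)+Y\cG Y^\dagger,\qquad Y=\begin{pmatrix}-G_lK\\ 1\end{pmatrix},\qquad
\cG=(H_O-K^\dagger G_lK-E)^{-1}.
\label{eq:Schur}
\end{equation}
Lemma \ref{L1} applies to this $\cG$. For $z\in O$, its weights $\omega_z$ coincide with those of $H_n$.

The law of $K$ is invariant under rotations from the left. For a unit vector $\bm e$, the vector $K^\dagger\bm e$ is Gaussian with a diagonal covariance $\mathsf S$, which equals $t_m^2$ on $S_m$. Thus
\begin{equation}
t_l^2P_{S_l}\le\mathsf S\le t_l^2,\qquad \Tr\mathsf S\le\Gamma_l\equiv2J^2/N_l .
\label{eq:S}
\end{equation}
Choose $z$ uniformly in $S_l$. Put $\phi=\cG\delta_z$ and $d\QQ=\omega_z\,d\PP$, so that $\QQ\le\PP$.

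\begin{lemma}\label{L2}
Let $\bm e$ be a unit vector determined by $H_l$, with $\|G_l\bm e\|\le N_l/\kappa$, and let $\bm v=K^\dagger\bm e$. Then $\int d\QQ\,|\langle\bm v,\phi\rangle|^2/\|P_{S_l}\phi\|^2\le Ct_l^2$. Moreover, there is a variable $\xi$, standard Gaussian under $\PP$, such that outside a set of $\QQ$-measure $C\epsilon$
\begin{equation}
\epsilon\le|\xi|\le1/\epsilon,\qquad
\left|\frac{|\langle\bm v,\phi\rangle|}{|\xi|\,\|\mathsf S^{1/2}\phi\|}-1\right|\le\epsilon .
\end{equation}
These bounds are uniform in $n$, $l$, $H_l$, and $E$.
\end{lemma}

\begin{proof}
The first claim is Eq.~\eqref{eq:second} with $Z=S_l$, since $\Gamma_l/N_l=2t_l^2$.

Write $K=\bm e\bm v^\dagger+K_\perp$, where $K_\perp$ is independent of $\bm v$. Define $\tilde\cG$ by replacing $K$ with $K_\perp$ in $\cG$, and let $\tilde\phi=\tilde\cG\delta_z$. Then $\xi=\langle\bm v,\tilde\phi\rangle/\|\mathsf S^{1/2}\tilde\phi\|$ is standard Gaussian.

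The two effective Hamiltonians differ by a matrix of rank at most two:
\[
K^\dagger G_lK-K_\perp^\dagger G_lK_\perp=\bm y'\bm v^\dagger+\bm v\bm y^\dagger,\qquad
\bm y=K_\perp^\dagger G_l\bm e,\quad \bm y'=K^\dagger G_l\bm e .
\]
The resolvent identity gives $\phi-\tilde\phi=\tilde\cG\bm y'\langle\bm v,\phi\rangle+\tilde\cG\bm v\langle\bm y,\phi\rangle$. Both $\E\|\bm y\|^2$ and $\E\|\bm y'\|^2$ are at most $\Gamma_l(N_l/\kappa)^2$.

Take $A=(\bm v,\mathsf S^{1/2})$, so that $\E\|A\|^2\le2\Gamma_l$. By Eqs.~\eqref{eq:weak} and \eqref{eq:second}, the following hold outside a set of $\QQ$-measure $C\epsilon$:
\begin{align*}
\|A^\dagger\tilde\cG\bm v\|&\le\Gamma_l/\epsilon, & |\langle\bm v,\phi\rangle|&\le\epsilon^{-1/2}t_l\|P_{S_l}\phi\|,\\
\|A^\dagger\tilde\cG\bm y'\|&\le(N_l/\kappa)\Gamma_l/\epsilon, & |\langle\bm y,\phi\rangle|&\le(N_l/\kappa)\epsilon^{-1/2}t_l\|P_{S_l}\phi\| .
\end{align*}
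With Eq.~\eqref{eq:S}, they imply
\[
\|A^\dagger(\phi-\tilde\phi)\|\le4\epsilon^{-3/2}(J^2/\kappa)\,t_l\|P_{S_l}\phi\|\le4J^{9/16}\|\mathsf S^{1/2}\phi\| .
\]
This controls the change in both the numerator and the denominator of $\xi$ when $\tilde\phi$ is replaced by $\phi$. The condition $\epsilon\le|\xi|\le1/\epsilon$ fails with probability at most $C\epsilon$. Since $J^{9/16}\ll\epsilon^2$, the claim follows.
\end{proof}

\addendum{II}

We now bound $a_n$ from above and from below by nearly the same recursion, and then solve it.

\rem{3}{Upper bound.}

Let $(\mu_i,\psi_i)$ be the eigenpairs of $H_l$, and let $\eta_l=\kappa/N_l$. Define
\begin{equation}
\tilde g_l^{\,2}=\sum_{|\mu_i-E|>\eta_l}\frac{|\psi_i(x)|^2}{(\mu_i-E)^2},\qquad
a_l^+(u)=\sup_Ea_l(u,E),\qquad b_l^+(u)=\sup_EN_l\,\E\,\varphi_u(\tilde g_l/N_l).
\end{equation}

\begin{lemma}\label{L3}
There are shift measures with $|\sigma|\le m_\beta+C\sqrt\epsilon$ and $|\sigma'|\le1+C\epsilon$ such that
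\begin{align}
a_n^+&\le\chi+\sum_{l<n}\left(J\sigma*b_l^++C\kappa\,a_l^+\right),\label{eq:U1}\\
b_{l+1}^+(u+h)&\le\varrho\left[b_l^+(u)+2hp_0\,\sigma'*\bar a_l^+(u)\right].\label{eq:U2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Eq.~\eqref{eq:U1}]
The term $z=x$ in Eq.~\eqref{eq:a} is at most $\varphi_u(1)=\chi(u)$. Given $H_l$, the terms $z\in S_l$ sum to $N_l\int d\QQ\,\varphi_u(|\Psi(x)|)$, where $\Psi=G_n\delta_z/g_n(z)$.

Let $\Pi$ be the spectral projector of $H_l$ on $|\mu-E|\le\eta_l$. Split $\Psi(x)=\Psi_1+\Psi_2$, with $\Psi_1=\langle\Pi\delta_x,\Psi\rangle$. The map $K\to(1-2\Pi)K$ preserves $\QQ$ and $\Psi_2$, and it reverses the sign of $\Psi_1$. By concavity and subadditivity, we may therefore replace $\varphi_u(|\Psi(x)|)$ by $\varphi_u(|\Psi_1|)+\varphi_u(|\Psi_2|)$ in an upper bound.

We have $|\Psi_1|^2\le\sum_{|\mu_i-E|\le\eta_l}|\psi_i(x)|^2$. After averaging over $H_l$, the first part thus contributes at most $2\eta_lN_lp_0a_l^+(u)=2\kappa p_0a_l^+(u)$.

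For the second part, assume $\tilde g_l>0$, since otherwise $\Psi_2=0$. Take $\bm e=G_l(1-\Pi)\delta_x/\tilde g_l$. Then $\|G_l\bm e\|\le1/\eta_l$, and $|\Psi_2|\le\tilde g_l|\langle\bm v,\phi\rangle|/\|\phi\|$ by Eq.~\eqref{eq:Schur}. Lemma \ref{L2} and Eq.~\eqref{eq:S} give $|\Psi_2|\le(1+\epsilon)|\xi|t_l\tilde g_l$ outside a set of measure $C\epsilon$. On that set we use Jensen's inequality and the second-moment bound of Lemma \ref{L2}. Hence, given $H_l$,
\[
\int d\QQ\,\varphi_u(|\Psi_2|)\le
\E\left[\varphi_u\big((1+\epsilon)|\xi|t_l\tilde g_l\big);\ \epsilon\le|\xi|\le1/\epsilon\right]
+C\epsilon\,\varphi_u(t_l\tilde g_l/\sqrt\epsilon).
\]
Multiply by $N_l$, average over $H_l$, and use Eq.~\eqref{eq:scale}. The result is at most $J\sigma*b_l^+(u)$.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:U2}]
Take $n=l+1$ and condition on $H_l$. The law of $K$ is invariant under sign changes in the eigenbasis of $H_l$. The averaged spectral measure of $H_{l+1}$ at $x$ is therefore $\sum_i|\psi_i(x)|^2\nu_i$, where the probability measure $\nu_i$ is the averaged spectral measure of $\psi_i$.

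An eigenvector $\Psi$ of energy $y$ obeys $(y-\mu_i)\langle\psi_i,\Psi\rangle=\langle K^\dagger\psi_i,P_O\Psi\rangle$. Equations \eqref{eq:KR} and \eqref{eq:second}, with $Z=O$, then give
\[
\nu_i(dy)\le C\Gamma_l\,(y-\mu_i)^{-2}dy\qquad(y\ne\mu_i).
\]

Measure energies from $E$ and write $\eta=\eta_l$, so that $\Gamma_l/\eta=2J^{3/4}$. We need the integrals $R_i=\int_{|y|>\eta/2}y^{-2}\nu_i(dy)$.

Suppose first that $|\mu_i|>(1-\epsilon)\eta/2$. In the region $|y-\mu_i|\le|\mu_i|/2$ use $y^{-2}\le\mu_i^{-2}(1+C|y-\mu_i|/|\mu_i|)$. In its complement use $\nu_i(dy)\le C\Gamma_l\mu_i^{-2}dy$. This gives
\[
\mu_i^2R_i\le1+C\frac{\Gamma_l}{|\mu_i|}\ln\frac{|\mu_i|}{\Gamma_l}+C\frac{\Gamma_l}{\eta}\le\varrho .
\]
For the remaining levels, $|y-\mu_i|\ge\epsilon\eta/2$ throughout the integral. Hence $R_i\le C\Gamma_l/(\epsilon\eta^3)\le\epsilon^2/\eta^2$.

Jensen's inequality and subadditivity now yield
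\[
\E\left[\varphi_u\!\left(\frac{\tilde g_{l+1}}{N_l}\right)\Big|H_l\right]\le\varrho\Bigg[
\varphi_u\!\left(\frac{\tilde g_l}{N_l}\right)
+\!\!\sum_{\frac{1-\epsilon}2\eta<|\mu_i|\le\eta}\!\!\varphi_u\!\left(\frac{|\psi_i(x)|}{N_l|\mu_i|}\right)
+\sum_{|\mu_i|\le\eta}\varphi_u\!\left(\frac{\epsilon|\psi_i(x)|}{\kappa}\right)\Bigg].
\]
Multiply by $N_l$ and average. The two sums are bounded, respectively, by
\[
2p_0\int_0^{h+C\epsilon}a_l^+(u-\ln\kappa+s)\,ds\qquad\text{and}\qquad 2p_0\epsilon\,a_l^+\big(u+\ln(\epsilon/\kappa)\big).
\]
Their total is at most $2hp_0\,\sigma'*\bar a_l^+(u)$. On the left side, $N_l\varphi_u(r/N_l)=N_{l+1}\varphi_{u+h}(r/N_{l+1})$.
\end{proof}

The initial value satisfies $b_0^+(u)\le\chi(u)+2p_0\int_\kappa^1\chi(u-\ln y)\,dy/y$. This equals $\sigma_0*\chi(u)$ for a shift measure with $|\sigma_0|\le D$. Iterate Eq.~\eqref{eq:U2}, insert the result in Eq.~\eqref{eq:U1}, and use the identity
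\begin{equation}
h\sum_{j=1}^m\bar a(u-jh)=\int_{u-mh}^ua(u')\,du' .
\label{eq:sum}
\end{equation}
For $A_n^+=\varrho^{-n}a_n^+$ we obtain
\begin{equation}
A_n^+(u)\le\chi(u)+CJD\!\int_{u-nh-D}^{u+D}\!\chi(u')\,du'
+\lambda_+h\sum_{k=0}^{n-1}\int_{u-(n-k)h-D}^{u+D}\!A_k^+(u')\,du' ,
\label{eq:U}
\end{equation}
where $\lambda_+=\lambda(1+C\sqrt\epsilon)$. The terms $C\kappa a_l^+\le2C\kappa\bar a_l^+$ have been absorbed in $\lambda_+$, which is possible because $\kappa/J=\epsilon^2$.

\rem{4}{Lower bound.}

We follow the resolvent through the scales while keeping $\theta_m=\|G_m\|/N_m$ under control.

\begin{lemma}\label{L4}
Condition on $H_m$ with $\theta_m\le2M$, and fix two of its sites $y,y'$. With probability at least $1-C/\Lambda$,
\begin{gather*}
\theta_{m+1}\le\theta_m/2+\Lambda,\qquad \varrho^{-1}\le g_{m+1}(y)/g_m(y)\le\varrho,\\
|G_{m+1}(y,y')-G_m(y,y')|\le\Lambda\Gamma_m\,g_m(y)g_m(y').
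\end{gather*}
\end{lemma}

\begin{proof}
Apply Eq.~\eqref{eq:weak} with $s$ of order $\Lambda$ to the blocks of Eq.~\eqref{eq:Schur}, taking $l=m$ and $n=m+1$. The first bound follows from $\E\|Y\|^2\le N_m+\Gamma_m\theta_m^2N_m^2\le2N_m$. The third follows from $\E\|\bm w\|^2\le\Gamma_mg_m(y)^2$, where $\bm w=K^\dagger G_m\delta_y$.

The two components of $G_{m+1}\delta_y$ are $G_m\delta_y+G_mK\cG\bm w$ and $-\cG\bm w$. With the stated probability,
\[
\|G_mK\cG\bm w\|\le\Lambda\Gamma_m\theta_mN_m\,g_m(y)\le4J^{5/8}g_m(y),\qquad
\|\cG\bm w\|^2\le\Lambda^2N_m\Gamma_m\,g_m(y)^2=2J^{3/4}g_m(y)^2 .
\]
These two estimates give the second bound.
\end{proof}

Call a level $E_j$ of $H_k$ \emph{isolated} if $\sum_{i\ne j}(E_i-E_j)^{-2}\le(4\Lambda N_k)^2$. Let $a_k^-(u)$ be the contribution of isolated levels to $a_k(u,E)$, minimized over $|E|\le1/(MN_k)$. At $E=0$ define
\[
b_k^-(u)=N_k\,\E\left[\varphi_u(g_k(x)/N_k);\ \theta_k\le M\right].
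\]

\begin{lemma}\label{L5}
Let $l_0=\lceil\log_2(1/\epsilon)\rceil$. There is a shift measure with $|\sigma|\ge m_\beta-C\sqrt\epsilon$ such that
\begin{align}
a_k^-&\ge(1-C\epsilon)\varrho^{-k}\chi+J\sum_{l\le k-l_0}\varrho^{l-k}\,\sigma*b_l^-,\label{eq:D1}\\
b_{k+1}^-(u+h)&\ge\varrho^{-1}\left[b_k^-(u)+(1-C\epsilon)\,2hp_0\,\bar a_k^-(u+\ln M)\right].\label{eq:D2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Eq.~\eqref{eq:D1}]
Fix $l\le k-l_0$ and $|E|\le1/(MN_k)$. Condition on $H_l$ with $\theta_l\le M$ at zero energy, and let $g$ be $g_l(x)$ at zero energy. Every eigenvalue of $H_l$ satisfies $|E|\le\epsilon|\mu_i|$. At energy $E$ we therefore have $\theta_l\le2M$ and $g_l(x)\ge(1-\epsilon)g$. All resolvents below are taken at $E$, and $z$ is uniform in $S_l$.

\emph{The step from $l$ to $l+1$.} The effective hopping $T$ in $\cG$ is the hopping of $H_l'$ minus $K^\dagger G_lK$. Gaussian fourth moments give
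\[
\E\|T\delta_z\|^2\le4J^2+2\,\E\big[\|K\|^2\|G_lK\delta_z\|^2\big]\le CJ^2+CJ^4M^2\le CJ^2 .
\]
By Eq.~\eqref{eq:Vstar}, $|V_z^*|\le2\epsilon$ with probability at least $1-C\epsilon$. In particular, $\PP-\QQ$ has mass at most $C\epsilon$.

Equation \eqref{eq:second} gives $\int d\QQ\,\|G_lK\phi\|^2/\|\phi\|^2\le CJ^2M^2\ll\epsilon^2$. Hence $g_{l+1}(z)\le(1+\epsilon)\|\phi\|$ with probability at least $1-C\epsilon$.

Apply Lemma \ref{L2} with $n=l+1$ and $\bm e=G_l\delta_x/g_l(x)$. This is allowed because $2M\le1/\kappa$. Here $\mathsf S=t_l^2$ and $G_{l+1}(x,z)=-g_l(x)\langle\bm v,\phi\rangle$. Using also Eq.~\eqref{eq:weak}, Lemma \ref{L4}, and the tail bound for $V_z$, we obtain an event $\mathcal E$ of probability at least $1-C\epsilon$ on which
\begin{gather*}
|G_{l+1}(x,z)|\ge(1-\epsilon)|\xi|\,t_l\,g_l(x)\|\phi\|,\qquad|\xi|\ge\epsilon,\qquad
g_{l+1}(z)\le(1+\epsilon)\|\phi\|\le2\sqrt{N_l}/\epsilon,\\
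|V_z^*|\le2\epsilon,\qquad|G_{l+1}(z,z)|\ge\epsilon/2,\qquad\theta_{l+1}\le M+\Lambda,\qquad g_{l+1}(x)\le\varrho\,g_l(x).
\end{gather*}

\emph{The steps from $l+1$ to $k$.} Apply Lemma \ref{L4} at each step, for all $y,y'\in\{x,z\}$. The condition $\theta_m\le2M$ is preserved. Given $H_{l+1}$ and $z$, all steps succeed with probability at least $(1-C/\Lambda)^{k-l}$.

Since $\sum_{m>l}\Lambda\Gamma_m\varrho^{2(m-l)}\le C\Lambda J^2/N_l$, the relative change of $G(x,z)$ is at most $C\Lambda J/\epsilon\le\epsilon$. The change of $1/G(z,z)$, and hence of $V_z^*$, is at most $C\Lambda J^2/\epsilon^4\le\epsilon$. At scale $k$ we thus have
\[
\omega_z\ge1-C\epsilon,\qquad
\frac{|G_k(x,z)|}{g_k(z)}\ge(1-C\epsilon)\varrho^{l-k}|\xi|\,t_l\,g,\qquad
\theta_k\le2^{l-k}\,2M+2\Lambda\le4\Lambda .
\]

The matrices $H_k^*$ and $H_k$ differ by rank one, and $E$ is an eigenvalue of the first but not of the second. By interlacing, each other eigenvalue of $H_k^*$ can be paired with a distinct eigenvalue of $H_k$ that is at least as close to $E$. Hence $\theta_k\le4\Lambda$ implies that $E$ is an isolated level of $H_k^*$.

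It remains to remove the restriction to $\mathcal E$. Define $\xi_*$ by $\PP(|\xi|>\xi_*)=C\epsilon$, using the constant that bounds $\PP(\mathcal E^c)$. Because $\varphi_u$ is increasing,
\[
\E\left[\varphi_u(|\xi|t_lg);\ \mathcal E\right]\ge\E\left[\varphi_u(|\xi|t_lg);\ \epsilon\le|\xi|\le\xi_*\right].
\]
The Cauchy-Schwarz inequality gives $\E[\,|\xi|;\ \epsilon\le|\xi|\le\xi_*]\ge m_\beta-C\sqrt\epsilon$. Multiply by $N_l$, average over $H_l$, and use Eq.~\eqref{eq:scale}. After enlarging the constant in $\varrho$, we obtain the $l$th term of Eq.~\eqref{eq:D1}.

\emph{The term $z=x$.} Start at $m=0$ on the event $\epsilon\le|V_x|\le1/\epsilon$. There $V_x^*=E$, and $\theta_0=g_0(x)=|G_0(x,x)|$ lies in $[\epsilon/2,2/\epsilon]$. The same steps give $\omega_x\ge1-C\epsilon$, $\theta_k\le4\Lambda$, and $|G_k(x,x)|/g_k(x)\ge(1-C\epsilon)\varrho^{-k}$. This yields the first term of Eq.~\eqref{eq:D1}.
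\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:D2}]
Work at $E=0$. If $\theta_k\le2M-2\Lambda$, Lemma \ref{L4} gives $\theta_{k+1}\le M$ and $g_{k+1}(x)\ge g_k(x)/\varrho$, with probability at least $1-C/\Lambda$. We use two disjoint events on which this condition holds. The first is $\theta_k\le M$, and it contributes $b_k^-$.

The second is that $H_k$ has an isolated level with
\[
\frac{1+6\epsilon}{2M}<N_k|E_j|<\frac1M .
\]
All other levels then obey $|E_i|\ge|E_i-E_j|/2\ge1/(8\Lambda N_k)$, so this level is unique. Moreover,
\[
M<\theta_k\le\frac{2M}{1+6\epsilon}+8\Lambda\le2M-2\Lambda .
\]
Since $g_k(x)\ge|\psi_j(x)|/|E_j|$, this event contributes at least
\[
2p_0\int_0^{h-6\epsilon}a_k^-(u+\ln M+s)\,ds\ge(1-C\epsilon)\,2hp_0\,\bar a_k^-(u+\ln M).\qedhere
\]
\end{proof}

Iterate Eq.~\eqref{eq:D2}, insert the result in Eq.~\eqref{eq:D1}, and use Eq.~\eqref{eq:sum}. For $A_n^-=\varrho^na_n^-/(1-C\epsilon)$ we find
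\begin{equation}
A_n^-(u)\ge\chi(u)+\lambda_-h\sum_{k=0}^{n-1}\int_{u-(n-k)h+D}^{u-D}A_k^-(u')\,du',\qquad\lambda_-=\lambda(1-C\sqrt\epsilon).
\label{eq:D}
\end{equation}
An integral is understood to vanish when its lower limit exceeds its upper limit.

\rem{5}{Summation of the double logarithms.}

Put $\ell=\ln N=nh$ and $w=\ell-u$. In the variables $u'$ and $w'=kh-u'$, the integration domains in Eqs.~\eqref{eq:U} and \eqref{eq:D} are the quadrants $u'\le u\pm D$, $w'\le w\pm D$.

Iterate the two inequalities, treating $\chi$ as a superposition of point sources. For a source at the origin, the first iterate is bounded above or below by $\lambda_\pm\,(u\pm D_1)_+^0\,(w\pm D_1)_+$. Here $D_1=CD$, $y_+=\max\{y,0\}$, and $y_+^0$ is the step function. The second term of Eq.~\eqref{eq:U} is included in this bound.

In each further iteration, the sum over $k$ is a Riemann sum of an increasing function of $w'$. It lies between the two integrals obtained by moving the upper limit by $\pm h$. By induction, $A_n^+\le\Sigma^+$ and $A_n^-\ge\Sigma^-$, where
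\begin{equation}
\Sigma^\pm(u)=\chi(u)+\sum_{r\ge1}\lambda_\pm^r\int ds\,\chi(s)\,
\frac{(u-s\pm rD_1)_+^{r-1}}{(r-1)!}\,\frac{(w+s\pm rD_1)_+^{r}}{r!}.
\label{eq:series}
\end{equation}
Since $a_n^-(u)\le a_n(u,0)\le a_n^+(u)$, we have
\begin{equation}
(1-C\epsilon)\varrho^{-n}\,\Sigma^-(u)\le a_n(u,0)\le\varrho^n\,\Sigma^+(u).
\end{equation}
For $\sqrt\lambda\,\ell\ge1$, the factors $\varrho^{\pm n}$, $1-C\epsilon$, and $p_0/\rho$ are all $N^{O(\Delta)}$.

\emph{Proof of Eq.~\eqref{eq:main}.} Here $u=\frac\alpha2\ln L$, so $u$ and $w$ are both comparable to $\ell$. Let $R=\sqrt\lambda\,\ell\ln(1/J)$.

For $r\le R$ we have $rD_1/\ell\le C\sqrt J\ln^2(1/J)\ll1$. Since $\int\chi=2$, the $r$th term of $\Sigma^\pm$ equals
\begin{equation}
2\lambda^r\frac{u^{r-1}w^r}{(r-1)!\,r!}\,\exp O\!\left(r\sqrt\epsilon+\frac{r^2D_1}{\ell}\right).
\label{eq:term}
\end{equation}
For the upper estimate in Eq.~\eqref{eq:term} use $1+y\le e^y$. For the lower one restrict the integral to $|s|\le D_1$. The exponent in Eq.~\eqref{eq:term} is $O\big(J^{9/16}\ln(1/J)\,\ell\big)$, which is $O(\Delta\ell)$.

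For $r>R$, the two arguments in Eq.~\eqref{eq:series} add up to at most $\ell+2rD_1$. The $r$th term is therefore at most
\[
\frac{2r}{\ell}\left[e^2\lambda_+\left(\frac\ell r+2D_1\right)^2\right]^r\le\frac{2r}{\ell}\,e^{-2r}.
\]
These terms add up to at most $CJ\sqrt\lambda$, and the same bound holds for the series with $D_1=0$ and coupling $\lambda$. This tail and $\chi(u)$ are both $O(J)$ relative to the first term $2\lambda w$. Equation \eqref{eq:main} now follows from Eq.~\eqref{eq:obs} and
\[
\sum_{r\ge1}\lambda^r\frac{u^{r-1}w^r}{(r-1)!\,r!}=\sqrt{\frac{\lambda w}{u}}\;I_1\big(2\sqrt{\lambda uw}\big).
\]

\emph{Proof of Eq.~\eqref{eq:cosh}.} Integrating Eq.~\eqref{eq:series} gives
\[
\frac12\int du\,\Sigma^\pm(u)=1+\sum_{r\ge1}\lambda_\pm^r\frac{(\ell\pm2rD_1)_+^{2r}}{(2r)!}.
\]
The same splitting at $r=R$ shows that this is $\cosh(\sqrt\lambda\,\ell)\,N^{O(\Delta)}$.

\emph{Proof of Eq.~\eqref{eq:f}.} The claim for $\cN_\alpha$ follows from Eq.~\eqref{eq:main} and $I_1(y)\simeq e^y/\sqrt{2\pi y}$. For every state and every $s>0$,
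\[
\cN_{\alpha-s}-L^{-s}\cN_\alpha\le\mathcal C_\alpha\le\cN_\alpha .
\]
We have $f'(\alpha)=\frac12+O(\sqrt\lambda)$. Choose $s=C\Delta$ with $C$ large enough. The mean of the subtracted term is then negligible as $L\to\infty$, which proves the claim for $\mathcal C_\alpha$.

\emph{Proof of Eq.~\eqref{eq:tau}.} For every state, $P_q\ge L^{-q\alpha}\cN_\alpha$. The maximum of $f(\alpha)-q\alpha$ equals $-\tau_q$. For $q-\frac12=O(\sqrt\lambda)$ it is attained in a compact subset of $(0,2d)$. This gives the lower bound on $\langle P_q\rangle$.

For the upper bound, put $c=1-2q$ and take $\zeta>\max\{0,c\}$. Apply $y_+^r/r!\le\zeta^{-r}e^{\zeta y}$ to the last factor in Eq.~\eqref{eq:series} and integrate over $u$. This gives
\[
\int du\,e^{cu}\,\Sigma^+(u)\le C+Ce^{\zeta\ell}\sum_{r\ge1}\left[\frac{\lambda_+e^{(2\zeta-c)D_1}}{\zeta(\zeta-c)}\right]^r .
\]
The series converges for $\zeta=c/2+\sqrt{c^2/4+\lambda}+\Delta=-\tau_q/d+\Delta$. This completes the proof of the theorem.

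\vspace{0.3cm}
\noindent\textbf{\underline{CONCLUSIONS:}}
\vspace{0.1cm}

For the weakly coupled critical ensemble \eqref{eq:model} in classes AI, A, and AII, the following has been proved.
\begin{itemize}
\item The infrared dimension is $d_{\rm IR}=d/2+d\sqrt\lambda+O(J^{11/20})$. It is nonanalytic in the hopping at $J=0$, and it is not super-universal.
\item On $0<\alpha<2d$, the leading correction to the limiting spectrum $\alpha/2$ is a semicircle. Counting sites and computing moments give the same correction.
\item The pole of first-order perturbation theory at $q=1/2$ is replaced by an avoided crossing of width $\sqrt\lambda$.
\item The Bessel law \eqref{eq:main} holds with vanishing relative error for $1/\sqrt\lambda\le\ln N\ll J^{-11/20}$. In this range it gives the factor $1/\sqrt{\ln L}$ predicted in Ref.~\cite{B}, its amplitude, and the crossover that precedes it.
\end{itemize}

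\end{document}
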